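\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}

\title[Theta Relations and Faber's Intersection Numbers]{Theta Relations and a Short Proof\\ of Faber's Intersection Numbers Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Faber's proportionalities of kappa-classes on $\M_g$, for all $g\geq 2$ and any number of points, from the classical relation $\theta^{g+1}=0$ on a family of Jacobians. The relation yields a closed formula for a power of the self-pairing of a weighted divisor on the universal curve. This formula has no monomial that is even in all the weights, and Faber's formula follows by Lagrange inversion.
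\end{abstract}

\maketitle

\section{Introduction}

Let $\M_g$, $g\geq 2$, be the moduli space of smooth complex curves of genus $g$, and let $\C_g$ be the universal curve, with relative canonical class $K$. The pushforwards $\kappa_i$ of the powers $K^{i+1}$ generate the tautological ring $R^*(\M_g)$ inside the rational Chow ring $\CH^*(\M_g)$. For $d_1,\dots,d_n\geq 1$, we write
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle\in R^*(\M_g)
\]
for the restriction to $\M_g$ of the pushforward of $\psi_1^{d_1}\cdots\psi_n^{d_n}$ along $\Mbar_{g,n}\to\Mbar_g$. These classes span the tautological ring. This paper is about the linear relations among them in degree $g-2$.

\subsection{Theta relations}

On a family of Jacobians of dimension $g$, the symmetric theta class, trivialized along the zero section, satisfies $\theta^{g+1}=0$. Morita~\cite{Mor} and Randal-Williams~\cite{RW} obtained tautological relations by pulling this identity back along Abel--Jacobi maps and pushing it forward to $\M_g$. Clader, Grushevsky, Janda, and Zakharov~\cite{CGJZ} showed that such \emph{theta relations} imply Looijenga's vanishing $R^{>g-2}(\M_g)=0$~\cite{Loo}. We use them to compute in degree $g-2$.

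\subsection{Faber's intersection numbers conjecture}

The following statement was conjectured in~\cite{Fab}.

\begin{Theorem}\label{thm:Faber}
Let $g\geq 2$, $n\geq 1$, and $d_1,\dots,d_n\geq 1$ with $d_1+\cdots+d_n=g-2+n$. Then
\begin{equation}\label{eq:Faber}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle=\frac{(2g-3+n)!}{\prod_{i=1}^n(2d_i-1)!!}\cdot\frac{(2g-3)!!}{(2g-2)!}\,\kappa_{g-2}
\end{equation}
in $\CH^{g-2}(\M_g)$. Consequently, with a constant $C_g$ depending on $g$ alone,
\begin{equation}\label{eq:Hodge}
\frac{1}{(2g-3+n)!}\int_{\Mbar_{g,n}}\lambda_g\lambda_{g-1}\prod_{i=1}^n\psi_i^{d_i}(2d_i-1)!!=C_g .
\end{equation}
\end{Theorem}

\begin{Remark}
Equation~\eqref{eq:Hodge} is the form of the conjecture stated in~\cite[Theorem~1.1]{GKLS}. The value $C_g=|B_{2g}|/(2^{2g-1}(2g)!)$ is a separate result of Faber~\cite{Fab}, which we neither use nor reprove.
\end{Remark}

Several proofs are known. The first combines work of Getzler and Pandharipande~\cite{GP} with Givental's Virasoro constraints for $\mathbb{P}^2$~\cite{Giv}. The proof of Liu and Xu~\cite{LX} rests on the Witten--Kontsevich theorem. Goulden, Jackson, and Vakil~\cite{GJV} treated $n\leq 3$ by virtual localization, and Buryak and Shadrin~\cite{BS} treated all $n$ by a detailed study of $\psi$-integrals over double ramification cycles. Another proof goes through the Faber--Zagier and $r$-spin relations~\cite{Pix,PPZ}. Garcia-Failde, Kramer, Lewa\'nski, and Shadrin~\cite{GKLS} reduced the theorem to a combinatorial identity by means of the half-spin relations, which come from Witten's class and the Givental--Teleman classification. That identity was then proved by Garcia-Failde and Zagier~\cite{GZ}. The recent proof of Blot, Shadrin, and Singh~\cite{BSS} is short, but it builds on Oberdieck and Pixton's holomorphic anomaly equation for the elliptic curve and on several theorems about double ramification cycles.

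The proof below uses no Gromov--Witten theory, cohomological field theories, admissible covers, or integrable hierarchies, and it does not assume that $R^{g-2}(\M_g)$ is one-dimensional. We prove~\eqref{eq:Faber} by computing with divisors on families of smooth curves. The inputs are $\theta^{g+1}=0$, the standard conversion between $\psi$- and $\kappa$-classes, and Lagrange's inversion formula.

Two earlier works are close to ours. On the geometric side it is~\cite{BS}. The pullback of $\theta^g/g!$ is a double ramification cycle~\cite{Hai}, and the recursion~\eqref{eq:rec} below is a relative of the one derived in~\cite{BS} from a lemma of Ionel~\cite{Ion}. That paper also expands in the weight of an extra point. On the combinatorial side, the method of Section~\ref{sec:Lagrange}, namely Lagrange inversion with nilpotent parameters followed by a residue, is taken from~\cite{GZ}. What we add is the closed formula of Proposition~\ref{prop:closed} and the observation that its even part is Faber's formula.

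\subsection{Organization of the paper}

Section~\ref{sec:theta} sets up the theta relations. Section~\ref{sec:closed} derives the closed formula from them, and Section~\ref{sec:Faber} deduces Theorem~\ref{thm:Faber}. Appendix~\ref{sec:app}, which the theorem does not depend on, gives a direct proof of the main combinatorial identity of~\cite{GKLS}.

\section{Definition of theta relations}\label{sec:theta}

Let $p\colon\C_g^n\to\M_g$ be the $n$-fold fibre power of the universal curve, $n\geq 1$. Forgetting the last point gives a family of smooth curves $\pi\colon\C_g^{n+1}\to\C_g^n$, with relative canonical class $K$ and with $n$ sections, whose divisor classes we call $x_1,\dots,x_n$. Put
\[
K_i\coloneqq\pi_*(x_iK),\qquad \Delta_{ij}\coloneqq\pi_*(x_ix_j).
\]
Thus $K_i$ is the canonical class of the $i$th factor, $\Delta_{ij}$ is the class of a diagonal if $i\neq j$, and $\Delta_{ii}=-K_i$ by adjunction. For variables $a=(a_1,\dots,a_n)$, called \emph{weights}, define
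\[
A\coloneqq\sum_{i=1}^n a_i,\qquad D\coloneqq\sum_{i=1}^n a_ix_i,\qquad
q\coloneqq\frac12\pi_*\big(D^2\big)=\frac12\sum_{i,j=1}^n a_ia_j\Delta_{ij}.
\]

We use the decomposition theorem of Deninger and Murre~\cite[Theorem~2.19]{DM}: \emph{if $J$ is an abelian scheme of relative dimension $g$ over a smooth quasi-projective variety, then $\CH^*(J)$ is a direct sum of subspaces indexed by $j=0,\dots,2g$, and pullback along multiplication by an integer $m$ acts on the $j$th subspace as $m^j$.} The next proposition is a well-known consequence, cf.~\cite[Section~2.1]{CGJZ}.

\begin{Proposition}[theta relations]\label{prop:theta}
On the hyperplane $A=0$ we have
\begin{equation}\label{eq:theta}
q^{g+1}=0\qquad\text{and}\qquad q^g\,\pi_*(DM)=0
\end{equation}
for every divisor $M$ on $\C_g^{n+1}$ of degree zero on the fibres of $\pi$.
\end{Proposition}

\begin{proof}
Both expressions are polynomial in the weights, so we may take the weights to be integers. Pullback to a finite \'etale cover is injective on rational Chow groups, so we may add a level structure and assume that the base is a smooth quasi-projective variety. Let $J$ be the relative Jacobian. Since $\pi$ has a section, there is a Poincar\'e line bundle $\mathcal{L}$. Set $\theta\coloneqq-\frac12\pi_*\big(c_1(\mathcal{L})^2\big)\in\CH^1(J)$.

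If a divisor $L$ has degree zero on the fibres, then $\pi_*(L^2)$ is unchanged when a pullback from the base is added to $L$. Hence $-q$ is the pullback of $\theta$ along the section of $J$ defined by $D$, and $[2]^*\theta=4\theta$. As $2^{2g+2}$ is not an eigenvalue of $[2]^*$, we get $\theta^{g+1}=0$, and so $q^{g+1}=0$. The same argument gives $\big(\pi_*(D+mM)^2\big)^{g+1}=0$ for all $m\in\mathbb{Z}$. The term linear in $m$ is the second relation.
\end{proof}

\section{A closed formula from theta relations}\label{sec:closed}

For $n\geq 2$, put $N\coloneqq g-2+n$ and consider the homogeneous polynomials
\[
P_n(a)\coloneqq\frac{p_*\big(q^N\big)}{N!},\qquad
S_n(a)\coloneqq\big[w^{2g-2+n}\big]\prod_{i=1}^n\sinh(a_iw),
\]
where $[w^k]$ extracts the coefficient of $w^k$. The coefficients of $P_n$ lie in the vector space $\CH^{g-2}(\M_g)$. Divisibility of such polynomials is understood coordinatewise in a basis.

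\begin{Proposition}\label{prop:closed}
There is a class $\gamma\in\CH^{g-2}(\M_g)$ such that $P_n=\gamma\,A^{n-2}S_n$ for all $n\geq 2$.
\end{Proposition}

We first show that $P_n/A^{n-2}$ and $S_n$ behave in the same way when two points are merged and when a point is added. For $i<j$, let $a^{ij}$ be obtained from $a$ by replacing $a_i$ with $a_i+a_j$ and deleting $a_j$.

\begin{Lemma}\label{lem:merge}
For $n\geq 2$, the quotient $F_n\coloneqq P_n/A^{n-2}$ is a polynomial. For $n\geq 3$, on the hyperplane $A=0$ we have
\begin{equation}\label{eq:rec}
(n-2)(2g-2+n)\,F_n(a)=\sum_{i<j}(a_i+a_j)\,F_{n-1}\big(a^{ij}\big).
\end{equation}
The polynomials $S_n$ satisfy the same recursion on $A=0$.
\end{Lemma}

\begin{proof}
Write $D=D_0+Ax_1$, so that $D_0$ has degree zero. Then
\[
q=q_0+A\big(\ell-\tfrac12AK_1\big),\qquad\text{where}\quad q_0\coloneqq\tfrac12\pi_*\big(D_0^2\big),\quad \ell\coloneqq\pi_*(D_0x_1).
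\]
Since $q_0^{g+1}=0$, the binomial theorem shows that $q^N$ is divisible by $A^{N-g}=A^{n-2}$, and that
\begin{equation}\label{eq:leading}
F_n=\frac{p_*\big(q^g\ell^{n-2}\big)}{g!\,(n-2)!}\qquad\text{on } A=0.
\end{equation}

Assume from now on that $A=0$, and apply~\eqref{eq:theta} to $M=K+\sum_jx_j-(2g-2+n)x_1$. Since $K_i+\Delta_{ii}=0$, the result is
\[
(2g-2+n)\,q^g\ell=\sum_{i<j}(a_i+a_j)\,\Delta_{ij}\,q^g .
\]
On the diagonal $\Delta_{ij}\cong\C_g^{n-1}$, the classes $q$ and $\ell$ restrict to the classes $q$ and $\ell$ for the weights $a^{ij}$. So we obtain~\eqref{eq:rec} by multiplying by $\ell^{n-3}/(g!\,(n-3)!)$, applying $p_*$, and using~\eqref{eq:leading}.

For $S_n$, note that $\sum_{j\neq i}(a_i+a_j)=(n-2)a_i$ for each $i$. The addition formula for $\sinh$ therefore gives
\begin{align*}
\sum_{i<j}(a_i+a_j)\sinh\big((a_i+a_j)w\big)\prod_{k\neq i,j}\sinh(a_kw)
&=(n-2)\sum_ia_i\cosh(a_iw)\prod_{k\neq i}\sinh(a_kw)\\
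&=(n-2)\frac{d}{dw}\prod_k\sinh(a_kw).
\end{align*}
Now take the coefficient of $w^{2g-3+n}$.
\end{proof}

\begin{Lemma}\label{lem:add}
For $n\geq 2$ and arbitrary weights,
\[
F_{n+1}(a,b)=b\,F_n(a)+O\big(b^3\big),\qquad S_{n+1}(a,b)=b\,S_n(a)+O\big(b^3\big).
\]
\end{Lemma}

\begin{proof}
The second equation follows from $\sinh(bw)=bw+O(b^3)$. For the first, the class $q$ on $\C_g^{n+1}$ for the weights $(a,b)$ is $\pi^*q+bD-\frac12b^2K$. We have $\pi_*1=0$, $\pi_*D=A$, $\pi_*K=2g-2$, and $\pi_*(D^2)=2q$, so
\[
\pi_*\frac{\big(\pi^*q+bD-\frac12b^2K\big)^{N+1}}{(N+1)!}
=\frac{q^N}{N!}\big(bA-(g-1)b^2\big)+\frac{q^{N-1}}{(N-1)!}\,b^2q+O\big(b^3\big).
\]
Since $N-(g-1)=n-1$, applying $p_*$ gives
\[
P_{n+1}(a,b)=\big(bA+(n-1)b^2\big)P_n(a)+O\big(b^3\big)=b\,(A+b)^{n-1}F_n(a)+O\big(b^3\big).
\]
It remains to cancel the factor $(A+b)^{n-1}$, which is coprime to $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
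By homogeneity, $F_2(a_1,-a_1)$ is a multiple of $a_1^{2g}$. Also $S_2(a_1,-a_1)=-2^{2g-1}a_1^{2g}/(2g)!$ is nonzero. So we can choose $\gamma$ such that $U_n\coloneqq F_n-\gamma S_n$ vanishes on $A=0$ for $n=2$. By Lemma~\ref{lem:merge} and induction on $n$, every $U_n$ vanishes on $A=0$, that is, every $U_n$ is divisible by $A$.

Suppose that for some $m\geq 1$ we have $U_n=A^mT_n$ for all $n\geq 2$, with polynomials $T_n$. Lemma~\ref{lem:add} gives $(A+b)^mT_{n+1}(a,b)=bA^mT_n(a)+O(b^3)$, and hence
\[
T_{n+1}(a,b)=b\,T_n(a)-m\,b^2\,\frac{T_n(a)}{A}+O\big(b^3\big).
\]
The left-hand side is a polynomial, so $A$ divides $T_n$. Thus $A^{m+1}$ divides $U_n$ for all $n\geq 2$. By induction on $m$, each $U_n$ is divisible by every power of $A$, so $U_n=0$.
\end{proof}

\section{From the closed formula to Faber's proportionalities}\label{sec:Faber}

Let $\set{n}\coloneqq\{1,\dots,n\}$. We write $\cP\vdash\set{n}$ for an unordered partition of $\set{n}$ into $|\cP|$ non-empty blocks. For integers $k_1,\dots,k_n$ and $I\subset\set{n}$, put $k_I\coloneqq\sum_{i\in I}k_i$.

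\subsection{The even coefficients}

For $l_1,\dots,l_m\geq 0$, the standard pushforward formula~\cite[Section~1]{AC} and its inverse read
\begin{equation}\label{eq:kappa}
\Big\langle\prod_{i=1}^m\tau_{l_i+1}\Big\rangle=\sum_{\cP\vdash\set{m}}\prod_{I\in\cP}(|I|-1)!\,\kappa_{l_I},\qquad
\prod_{i=1}^m(-\kappa_{l_i})=\sum_{\cP\vdash\set{m}}(-1)^{|\cP|}\Big\langle\prod_{I\in\cP}\tau_{l_I+1}\Big\rangle,
\end{equation}
where $\kappa_0=2g-2$. To check the second formula, substitute the first into it and use the identity $\sum_{\cP\vdash\set{r}}(-1)^{|\cP|}(|\cP|-1)!=-\delta_{r,1}$, which is the expansion of $-\log(1+(e^x-1))=-x$.

\begin{Proposition}\label{prop:relation}
Let $n\geq 2$ and $k_1,\dots,k_n\geq 0$ with $k_1+\cdots+k_n=g-2$. Then
\begin{equation}\label{eq:relation}
\sum_{\cP\vdash\set{n}}(-1)^{|\cP|}\Big\langle\prod_{I\in\cP}\tau_{k_I+1}\Big\rangle\prod_{I\in\cP}(2k_I+2|I|-1)!!=0 .
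\end{equation}
\end{Proposition}

\begin{proof}
Each monomial of $A^{n-2}$ omits at least one variable, and $S_n$ is odd in every variable. By Proposition~\ref{prop:closed}, no monomial of $P_n$ is even in all the variables. Hence the operator $\prod_i\partial_{a_i}^{2k_i+2}$, whose order $2N$ is the degree of $P_n$, annihilates $P_n$.

We now compute this derivative from the definition of $P_n$. Take vertices $1,\dots,n$, and attach $2k_i+2$ labelled half-edges to the vertex $i$. Each perfect matching of the half-edges defines a graph $\Gamma$, possibly with loops and multiple edges. Since $q$ is a quadratic form with $\partial_{a_i}\partial_{a_j}q=\Delta_{ij}$, the Leibniz rule gives
\[
\prod_i\partial_{a_i}^{2k_i+2}\,\frac{q^N}{N!}=\sum_\Gamma\ \prod_{\text{edges }ij\text{ of }\Gamma}\Delta_{ij}.
\]
A connected component of $\Gamma$ with vertex set $J$ has $k_J+|J|$ edges. The $|J|-1$ edges of a spanning tree cut out transversally the small diagonal $\C_g\subset\C_g^J$. Each of the other $k_J+1$ edges restricts to $-K$ on it. So the component contributes the factor $(-1)^{k_J+1}\kappa_{k_J}$ to the pushforward along $p$. Dropping the overall sign $(-1)^{g-2}$, we obtain
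\[
\sum_\Gamma\ \prod_{\text{components }J\text{ of }\Gamma}(-\kappa_{k_J})=0 .
\]

Expand each product by the second formula of~\eqref{eq:kappa}. A partition of the set of components of $\Gamma$ is the same as a partition $\cP\vdash\set{n}$ such that no edge of $\Gamma$ joins two different blocks. For a given $\cP$, such a graph is an arbitrary perfect matching of the $2k_I+2|I|$ half-edges of each block $I$. There are $\prod_{I\in\cP}(2k_I+2|I|-1)!!$ of these, which gives~\eqref{eq:relation}.
\end{proof}

\subsection{A combinatorial identity}\label{sec:Lagrange}

We have to check that Faber's values satisfy~\eqref{eq:relation}. Following~\cite{GZ}, we work over $\Lambda\coloneqq\mathbb{Q}[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$. Put $t_I\coloneqq\prod_{i\in I}t_i$, and let $\equiv$ denote congruence modulo $(t_1,\dots,t_n)$. For any $c_I$ independent of the $t_i$, the binomial series gives
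\begin{equation}\label{eq:binomial}
\sum_{\cP\vdash\set{n}}(-1)^{|\cP|}(2g-3+|\cP|)!\prod_{I\in\cP}c_I=(2g-3)!\,[t_1\cdots t_n]\Big(1+\sum_{I\neq\varnothing}t_Ic_I\Big)^{2-2g}.
\end{equation}
Lagrange's inversion formula states that if $\eta=s+\varphi(\eta)$ with $\varphi\equiv 0$, then
\begin{equation}\label{eq:Lagrange}
h(\eta)=h(s)+\sum_{r\geq 1}\frac1{r!}\,\partial_s^{r-1}\big(h'(s)\varphi(s)^r\big),
\end{equation}
where the sum is finite by nilpotence. Given polynomials $v_1,\dots,v_n$, put $V\coloneqq\sum_it_iv_i$, and let $Y\in\Lambda[u^{\pm1}]$ be the unique solution of
\[
Y^2=u^2+2V(Y),\qquad Y\equiv u .
\]
We have $V^r/r!=\sum_{|I|=r}t_I\prod_{i\in I}v_i$. So~\eqref{eq:Lagrange}, with $s=u^2/2$ and $\eta=Y^2/2$, gives for every polynomial $H$
\begin{equation}\label{eq:Y}
H(Y)=H(u)+\sum_{I\neq\varnothing}t_I\Big(\frac1u\frac{d}{du}\Big)^{|I|-1}\Big(\frac{H'(u)}{u}\prod_{i\in I}v_i(u)\Big).
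\end{equation}
Finally, residues at $u=0$ may be computed in any coordinate $z\in\Lambda[u^{\pm1}]$ with $z\equiv u$. Indeed, the forms $z^j\,dz$ for $j\neq-1$ and $dz/z-du/u$ are exact.

\begin{Lemma}\label{lem:identity}
Let $n\geq 2$ and $k_1,\dots,k_n\geq 0$ with $k_1+\cdots+k_n=g-2$. Then
\begin{equation}\label{eq:identity}
\sum_{\cP\vdash\set{n}}(-1)^{|\cP|}(2g-3+|\cP|)!\prod_{I\in\cP}\frac{(2k_I+2|I|-1)!!}{(2k_I+1)!!}=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Take $v_i(u)=u^{2k_i+2}$ and $H(u)=u$ in~\eqref{eq:Y}. This gives
\[
Y=u\Big(1+\sum_{I\neq\varnothing}t_I\,\frac{(2k_I+2|I|-1)!!}{(2k_I+1)!!}\,u^{2k_I}\Big).
\]
By~\eqref{eq:binomial} and $\sum_i2k_i=2g-4$, the left-hand side of~\eqref{eq:identity} is $(2g-3)!$ times the coefficient of $t_1\cdots t_n$ in
\[
\Res\frac{u\,du}{Y^{2g-2}}=\Res\frac{\big(Y-V'(Y)\big)\,dY}{Y^{2g-2}}=\big[y^{2g-3}\big]\big(y-V'(y)\big).
\]
The last expression has total degree at most one in the $t_i$, and $n\geq 2$.
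\end{proof}

\subsection{Proof of Theorem~\ref{thm:Faber}}

We prove~\eqref{eq:Faber} by induction on $n$. For $n=1$ it says $\langle\tau_{g-1}\rangle=\kappa_{g-2}$, which is the definition of $\kappa_{g-2}$. For $n\geq 2$, take $k_i=d_i-1$ in~\eqref{eq:relation}. The partition into singletons contributes a nonzero multiple of $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle$. All other brackets have fewer than $n$ entries, so they are given by~\eqref{eq:Faber}. By Lemma~\ref{lem:identity}, equation~\eqref{eq:relation} also holds when every bracket is replaced by the right-hand side of~\eqref{eq:Faber}. Subtracting the two equations proves~\eqref{eq:Faber}.

It follows that the pushforward of $\prod_i\psi_i^{d_i}$ to $\Mbar_g$ differs from the stated multiple of $\kappa_{g-2}$ by a class supported on the boundary. The class $\lambda_g\lambda_{g-1}$ is pulled back from $\Mbar_g$ and vanishes on its boundary~\cite{Fab}. So the projection formula gives~\eqref{eq:Hodge}, with $C_g=\frac{(2g-3)!!}{(2g-2)!}\int_{\Mbar_g}\lambda_g\lambda_{g-1}\kappa_{g-2}$. \qed

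\appendix

\section{Proof of the half-spin combinatorial identity}\label{sec:app}

In~\cite[Corollary~5.1]{GKLS}, Theorem~\ref{thm:Faber} is shown to be equivalent to the identity below. We prove the identity directly, so that both sides of this equivalence are established without the half-spin relations. The reduction to a coefficient of $u^2$ and the coordinates follow~\cite{GZ}. We replace their two-variable residue computation by a degree count.

\begin{Proposition}
Let $g,n\geq 2$, and let $a_1,\dots,a_n\geq 0$ be integers with sum $2g-3+n$. Then
\begin{equation}\label{eq:halfspin}
\sum_{\cP\vdash\set{n}}(-1)^{|\cP|}(2g-3+|\cP|)!\sum_{\substack{e\colon\cP\to\mathbb{Z}_{\geq0}\\ \sum_Ie(I)=g-2+n}}\ \prod_{I\in\cP}\binom{2a_I+1}{2e(I)}\frac{(2e(I)-1)!!}{(2e(I)+1-2|I|)!!}=0,
\end{equation}
where the ratio of double factorials stands for $\prod_{j=1}^{|I|-1}(2e(I)+1-2j)$.
\end{Proposition}

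\begin{proof}
In Section~\ref{sec:Lagrange}, take $v_i(u)=(1+u)^{2a_i}$. Put $W_\pm\coloneqq1+Y(\pm u)$ and $z\coloneqq(W_+^2-W_-^2)/4$. The odd part of~\eqref{eq:Y} for $H(u)=(1+u)^2/2$ is
\[
z=u\Big(1+\sum_{I\neq\varnothing}t_I\sum_{e\geq0}\binom{2a_I+1}{2e}\frac{(2e-1)!!}{(2e+1-2|I|)!!}\,u^{2e-2|I|}\Big).
\]
Since $z\equiv u$, we may regard $u$ as a Laurent polynomial in $z$. By~\eqref{eq:binomial}, the left-hand side of~\eqref{eq:halfspin} is $(2g-3)!$ times the coefficient of $t_1\cdots t_n$ in
\[
\Res\frac{u\,du}{z^{2g-2}}=(g-1)\big[z^{2g-2}\big]u^2 .
\]

Put $\rho\coloneqq2/(W_++W_-)\equiv1$ and $\mu\coloneqq\rho^{-2}+z^2\rho^2$, so that $W_\pm=\rho^{-1}\pm z\rho$ and $W_\pm^2=\mu\pm2z$. With $f_\pm\coloneqq\sum_it_i(\mu\pm2z)^{a_i}$, the equations defining $Y(\pm u)$ become $u^2=(W_\pm-1)^2-2f_\pm$. Their difference gives
\[
\rho=1+B,\qquad B\coloneqq-\frac{f_+-f_-}{2z}.
\]
Their mean is $u^2=1+\mu-2\rho^{-1}-f_+-f_-$. Replacing the summand $\mu$ by $\mu(\rho-B)$, we get
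\[
u^2=1+X_0+X_1,\qquad X_0\coloneqq z^2\rho^3-\rho^{-1},\qquad X_1\coloneqq-\mu B-f_+-f_- .
\]
Now regard $B$, $X_0$, $X_1$ as functions of independent variables $\rho$ and $z$. Both $B$ and $X_1$ are linear forms in the $t_i$ whose coefficients are polynomials in $\mu$ and $z$. Solving $\rho=1+B$ by~\eqref{eq:Lagrange}, with $z$ fixed, gives
\[
[t_1\cdots t_n]\,u^2=\bigg(\frac{\partial_\rho^{n-1}G_0}{n!}+\frac{\partial_\rho^{n-2}G_1}{(n-1)!}\bigg)\bigg|_{\rho=1},\qquad
G_j\coloneqq[t_1\cdots t_n]\,B^{n-j}\,\partial_\rho X_j .
\]

Set $\deg\rho=-1$ and $\deg z=2$, so that $\deg\mu=2$ and $\deg X_0=1$. The coefficients of $t_i$ in $B$ and in $X_1$ are homogeneous of degrees $2a_i-2$ and $2a_i$, respectively. As $\sum_i(2a_i-2)=4g-6$, the Laurent polynomials $G_0$ and $G_1$ are homogeneous of degrees $4g-4$ and $4g-3$. Hence $[z^{2g-2}]G_0$ is a constant, which $\partial_\rho^{n-1}$ annihilates. Likewise, $[z^{2g-2}]G_1$ is a constant multiple of $\rho^{-1}$. But $G_1$ is $\partial_\rho\mu$ times a polynomial in $\mu$ and $z$. It is therefore the $\rho$-derivative of a Laurent polynomial, and has no term in $\rho^{-1}$. Thus $[t_1\cdots t_n\,z^{2g-2}]\,u^2=0$.
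\end{proof}

\end{document}
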